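\documentclass{amsart}

\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\SM}{{\mathcal{SM}}}
\newcommand{\CT}{{\mathcal{CT}}}
\newcommand{\AC}{{\mathcal{AC}}}
\newcommand{\CR}{{\mathcal{CR}}}
\newcommand{\St}{{{\mathcal S}t}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Homotopical Softness from a Single Function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a finitely presented group $G$ of type $FP_k$, one looks for a manifold in a prescribed class with fundamental group $G$ and with $\pi_i=0$ for $1<i<k$. Biswas, Mj and Pancholi proved that one exists among closed smooth, contact, CR and almost complex manifolds, and among Stein manifolds. Their proof goes through Eliashberg's existence theorem for Stein structures.

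We give a short elementary proof. From a finite simplicial complex we write down a function $f(x)+|y|^2$ on $\C^n$. The set where it is negative is the Stein manifold. Its zero set is the smooth, CR and contact manifold, and becomes almost complex after multiplication by a sphere. The proof needs no $h$-principle, no solution of the Levi problem and no theory of regular neighborhoods.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Once a group $G$ is known to be the fundamental group of a manifold with some geometric structure, it is natural to ask how closely such a manifold can approximate a $K(G,1)$ space. Biswas, Mj and Pancholi \cite{bmp} measure this as follows.

\begin{definition}
Let $\CC$ be a class of manifolds of positive dimension. The {\it homotopical height} $ht_\CC(G)$ is the supremum of the integers $k\geq 2$ for which some connected $M\in\CC$ has $\pi_1(M)\cong G$ and $\pi_i(M)=0$ for $1<i<k$.
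\end{definition}

As in \cite{bmp}, a finitely presented group is of {\it type $FP_k$} if it has a $K(G,1)$ complex with finite $k$--skeleton. (For finitely presented groups this agrees with the homological definition \cite[Ch.~VIII]{brown}.) The class $\CC$ is of {\it Type 1}, or {\it soft}, if $ht_\CC(G)\geq k$ for every $k$ and every finitely presented $G$ of type $FP_k$. We consider
\begin{enumerate}
\item the class $\SM$ of closed smooth manifolds,
\item the class $\CT$ of closed contact manifolds,
\item the class $\AC$ of closed almost complex manifolds,
\item the class $\CR$ of closed (integrable) CR manifolds, and
\item the class $\St$ of Stein manifolds.
\end{enumerate}
The purpose of this paper is to give a simple proof of the main theorem of \cite{bmp} on soft classes.

\begin{theorem}[{\cite[Theorem 1.12]{bmp}}]\label{main}
Let $\CC$ be one of $\SM$, $\CT$, $\AC$, $\CR$, $\St$. Then $\CC$ is of Type 1. In particular, $ht_\CC(G)=\infty$ whenever $G$ is of type $FP_\infty$.
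\end{theorem}

\subsection{Earlier Work}
The case $k=2$ concerns the fundamental group alone. It is due to Kotschick \cite{kotschick} for $\AC$ and to A'Campo and Kotschick \cite{ak} for $\CT$.

The proof of Theorem \ref{main} in \cite{bmp} passes from each class to the next. A regular neighborhood of a skeleton of $K(G,1)$ leads to a closed stably parallelizable manifold $N$. Eliashberg's theorem \cite{eliashberg} makes $N\times\R^m$ Stein. This Stein manifold is then embedded in an affine space and cut by a large sphere to produce CR and contact manifolds. Eliashberg's theorem also realizes homotopy types by Stein manifolds of optimal dimension; see \cite[Section 2.1]{gkw}.

When dimension does not matter, classical results give a shorter route. The unit cotangent bundle of $N$ is contact, as noted for fundamental groups in \cite[Remark 1.5]{aeo}. A Grauert tube around $N$ is Stein and has a CR boundary \cite{grauert}. This route needs smooth regular neighborhoods \cite{hirsch-reg} to build $N$, a complexification of $N$, and the solution of the Levi problem.

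The closest antecedent of our construction is Grauert's idea of adding a small function to $|\operatorname{Im} z|^2$. Barlet and Monteiro Fernandes \cite[Section 2]{bmf} use it to thicken open subsets of real analytic manifolds, and deduce the Stein property from Grauert's theorem. Smooth functions adapted to a simplicial complex are obtained from regular neighborhoods in \cite{lmz}.

\subsection{Outline of the Paper and Results}
All five cases of Theorem \ref{main} come from one statement.

\begin{theorem}\label{model}
Let $K$ be a connected simplicial complex with at most $n$ vertices, where $n\geq 3$. There is a smooth function $\rho$ on $\C^n$ such that $D=\{\rho<0\}$ and $M=\{\rho=0\}$ have the following properties.
\begin{enumerate}
\item[(a)] $D$ is homotopy equivalent to $K$, and $M$ is a closed connected hypersurface with $\pi_i(M)\cong\pi_i(K)$ for $1\leq i\leq n-2$.
\item[(b)] $D$ is Stein.
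\item[(c)] $M$ is CR and contact, and $M\times S^{2n-1}$ is almost complex.
\end{enumerate}
\end{theorem}

We take $\rho(x+iy)=f(x)+|y|^2$, following Grauert. The simplification comes from two short arguments.

\medskip

\noindent {\bf Regular neighborhoods} are replaced by a formula for $f$, with one bump function for each simplex. A straight-line homotopy shows that $\{f<0\}$ is homotopy equivalent to $K$ (Lemma \ref{bump}).

\medskip

\noindent {\bf The theorems of Eliashberg and Grauert} are replaced by the observation that $\rho$ is a maximum of real parts of quadratic polynomials. Holomorphic convexity of $D$ then follows from its definition (Proposition \ref{stein}). These polynomials are a global variant of the classical Levi polynomials.

\medskip

The remaining steps are standard and are written out in full. The product with an odd sphere in (c) is taken from \cite[Theorem 3.3]{bmp}. Section \ref{prelim} lists the textbook facts we use, and Section \ref{soft} contains the whole proof.

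\section{Preliminaries}\label{prelim}

\subsection{Preliminaries on complexes and smooth manifolds}
Besides Sard's theorem, we use two facts.
\begin{enumerate}
\item[(F1)] A finite CW complex is homotopy equivalent to a finite simplicial complex \cite[Theorem 2C.5]{hatcher}.
\item[(F2)] If $Z$ is a compact submanifold of codimension $n\geq 2$ in a manifold $M$, then $M\setminus Z\hookrightarrow M$ induces a bijection on $\pi_i$ for $0\leq i\leq n-2$. This is general position \cite[Ch.~3]{hirsch}: the relevant spheres and homotopies have dimension less than $n$, so they can be moved off $Z$.
\end{enumerate}

\subsection{Preliminaries on Stein, CR and contact manifolds}
The {\it hull} of a compact subset $L$ of an open set $D\subset\C^n$ is the set of $z\in D$ with $|h(z)|\leq\max_L|h|$ for all $h$ holomorphic on $D$. It is closed in $D$. The set $D$ is {\it Stein} if all such hulls are compact. The other conditions in the definition of a Stein manifold are met by the coordinate functions.

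A {\it CR structure} on $M$ is a hyperplane field $\xi\subset TM$ with a complex structure $J$ whose $i$--eigenbundle in $\xi\otimes\C$ is closed under Lie brackets. A {\it contact form} is a nowhere zero $1$--form $\alpha$ such that $d\alpha$ is nondegenerate on $\ker\alpha$.

\section{Soft Classes of Manifolds}\label{soft}

Fix $K$ and $n$ as in Theorem \ref{model}. We regard $K$ as a subcomplex of the simplex spanned by the standard basis $e_1,\dots,e_n$ of $\R^n$.

\subsection{The function}

\begin{lemma}\label{bump}
There is a smooth function $f:\R^n\longrightarrow\R$ such that
\begin{enumerate}
\item $f$ is a positive constant outside a compact set, and $0$ is a regular value of $f$,
\item $U=\{f<0\}$ is homotopy equivalent to $K$, and
\item the matrix $H=\Hess f+2I$ is positive definite at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed simplex $\sigma$ of $K$ is defined by the inequalities $\ell\leq 0$, where $\ell$ runs over the set $\Lambda_\sigma$ of affine functions
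$$
-x_j\ \ (1\leq j\leq n),\qquad x_j\ \ (e_j\notin\sigma),\qquad \pm(1-x_1-\cdots-x_n).
$$
Put $\delta=1/(n+1)$. Choose a smooth non-increasing function $\varphi:\R\longrightarrow[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$. Define
$$
F_\sigma(x)=\prod_{\ell\in\Lambda_\sigma}\varphi(\ell(x)),\qquad F=\sum_{\sigma}F_\sigma .
$$
Then $F\geq 1$ on $K$. If $F_\sigma(x)>0$, then $\ell(x)<\delta$ for all $\ell\in\Lambda_\sigma$. These inequalities define a bounded set, so $F$ has compact support. They also give $\sum_j x_j>n\delta$, so that some $x_j$ exceeds $\delta$, and $x_j<\delta$ for $e_j\notin\sigma$. Hence
$$
r(x)=\frac{\sum_j\max(x_j-\delta,0)\,e_j}{\sum_j\max(x_j-\delta,0)}
$$
is a continuous map from $\{F>0\}$ to $K$, and $r(x)\in\sigma$ whenever $F_\sigma(x)>0$.

For $F(x)>0$ and $0\leq t\leq 1$, let $h_t(x)=(1-t)x+t\,r(x)$. If $F_\sigma(x)>0$ and $\ell\in\Lambda_\sigma$, then $\ell(r(x))\leq 0$. Thus $\ell(h_t(x))\leq\max(\ell(x),0)$, and so $\varphi(\ell(h_t(x)))\geq\varphi(\ell(x))$. It follows that $F_\sigma(h_t(x))\geq F_\sigma(x)$. The last inequality is trivial when $F_\sigma(x)=0$. Summing over $\sigma$ gives
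$$
F(h_t(x))\geq F(x).
$$

By Sard's theorem, $F$ has a regular value $c\in(0,1)$. The set $U=\{F>c\}$ contains $K$, and we have just shown that $h_t(U)\subset U$. Also $h_t(K)\subset K$, since $x\in\sigma$ implies $r(x)\in\sigma$. Therefore $r:U\longrightarrow K$ is a homotopy inverse of the inclusion.

Take $f=\varepsilon(c-F)$ with $\varepsilon>0$. Then (1) and (2) hold. As $\Hess F$ is bounded, (3) holds for small $\varepsilon$.
\end{proof}

From now on we write $z=x+iy\in\C^n$ and $f_j=\partial f/\partial x_j$, and set
$$
\rho(z)=f(x)+|y|^2,\qquad D=\{\rho<0\},\qquad M=\{\rho=0\}.
$$
By Lemma \ref{bump}(1), the set $\{\rho\leq 0\}$ is compact.

\subsection{Smooth manifolds}

\begin{prop}\label{top}
The set $D$ is homotopy equivalent to $K$. The set $M$ is a closed connected hypersurface, and $\pi_i(M)\cong\pi_i(K)$ for $1\leq i\leq n-2$.
\end{prop}

\begin{proof}
Scaling $y$ down to $0$ deformation retracts $D$ onto $U\simeq K$.

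At a point of $M$, either $y\neq 0$, or else $f(x)=0$ and hence $df\neq0$. In both cases $d\rho\neq 0$. So $M$ is a closed manifold of dimension $2n-1$. Its subset $Z=M\cap\{y=0\}=f^{-1}(0)$ is a compact submanifold of dimension $n-1$, hence of codimension $n$. The map
$$
U\times S^{n-1}\longrightarrow M\setminus Z,\qquad (x,u)\longmapsto x+i\sqrt{-f(x)}\,u,
$$
is a diffeomorphism. Since $S^{n-1}$ is $(n-2)$--connected, (F2) completes the proof.
\end{proof}

\subsection{Stein manifolds}

\begin{prop}\label{stein}
The domain $D$ is Stein.
\end{prop}

\begin{proof}
For $a\in\R^n$, consider the polynomial
$$
q_a(z)=f(a)+\sum_j f_j(a)(z_j-a_j)-\sum_j(z_j-a_j)^2 .
$$
The function $x\longmapsto f(x)+|x-a|^2$ is convex by Lemma \ref{bump}(3), so it lies above its tangent plane at $a$. This says that
$$
\re q_a(z)=f(a)+\sum_j f_j(a)(x_j-a_j)-|x-a|^2+|y|^2\ \leq\ \rho(z)
$$
for all $z$. Equality holds when $x=a$.

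Let $L\subset D$ be compact and nonempty, and put $m=\max_L\rho<0$. If $\rho(z)>m$, then with $a=\re z$ we have
$$
|e^{q_a(z)}|=e^{\rho(z)}>e^m\geq\max_L|e^{q_a}| .
$$
So the hull of $L$ is a closed subset of the compact set $\{\rho\leq m\}\subset D$.
\end{proof}

\subsection{CR, contact and almost complex manifolds}

\begin{prop}\label{contact}
The manifold $M$ is CR and contact, and $M\times S^{2n-1}$ is almost complex.
\end{prop}

\begin{proof}
Let $J$ denote multiplication by $i$, and put $\xi=TM\cap J(TM)$. As for any real hypersurface of $\C^n$, this is a CR structure. Indeed, its $i$--eigenbundle is $(TM\otimes\C)\cap T^{1,0}\C^n$, and brackets preserve both tangency to $M$ and type $(1,0)$.

The hyperplane field $\xi$ is the kernel of the restriction to $M$ of
$$
\alpha=-d\rho\circ J=\sum_j(f_j\,dy_j-2y_j\,dx_j),\qquad\text{and}\qquad d\alpha=\sum_{j,l}H_{jl}\,dx_j\wedge dy_l .
$$
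For a nonzero vector $v=u+iw$, Lemma \ref{bump}(3) gives
$$
d\alpha(v,Jv)=u^{T}Hu+w^{T}Hw>0 .
$$
Since $J\xi=\xi$, the form $d\alpha$ is nondegenerate on $\xi$. Thus $\alpha|_M$ is a contact form.

Finally, $\alpha$ trivializes $TM/\xi$, so $TM\cong\xi\oplus\R$. Likewise $TS^{2n-1}\cong\xi'\oplus\R$, where $\xi'$ is the complex tangent bundle of the unit sphere in $\C^n$. Hence $T(M\times S^{2n-1})\cong\xi\oplus\xi'\oplus\C$ is a complex vector bundle.
\end{proof}

Propositions \ref{top}, \ref{stein} and \ref{contact} prove Theorem \ref{model}.

\subsection{Softness}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be finitely presented and of type $FP_k$. Every finitely presented group is of type $FP_2$, so we may assume $k\geq 2$. By (F1), the finite $k$--skeleton of a suitable $K(G,1)$ is homotopy equivalent to a finite connected simplicial complex $K$. Then
$$
\pi_1(K)\cong G\qquad\text{and}\qquad\pi_i(K)=0\quad\text{for }1<i<k .
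$$
Apply Theorem \ref{model} with $n$ larger than both $k$ and the number of vertices of $K$. Since $k-1\leq n-2$, the connected manifolds
$$
D\in\St,\qquad M\in\SM\cap\CR\cap\CT,\qquad M\times S^{2n-1}\in\AC
$$
have the same homotopy groups as $K$ in degrees less than $k$. So $ht_\CC(G)\geq k$ for each of the five classes. If $G$ is of type $FP_\infty$, this holds for every $k$.
\end{proof}

\begin{rmk}
The same manifolds cover the auxiliary classes shown to be soft in \cite{bmp}: $M$ is almost CR and, being a hypersurface in $\R^{2n}$, stably parallelizable, while $D$ is an open almost complex manifold. We make no attempt to keep the dimension small, since Theorem \ref{main} places no condition on it.
\end{rmk}

\end{document}
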